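\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Main Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{$\blacksquare$}

\begin{document}

\title{A Short Route to Polytope Volume Bounds\\ in Real Algebraic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rojas's bound on the number of connected components
of a semi-algebraic set in terms of the volume of a Newton polytope.
\begin{enumerate}
\item The proof is self-contained. It counts the points in a fiber of one
polynomial map, from below by taking maxima and minima and from above by linear
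algebra. It needs no theorem of Sard, B\'ezout, or Bernshtein, and no set in it
has to be smooth.
\item Equations and inequalities are treated together and lead to a single
formula. This equals Rojas's bound when there are no inequalities and is
smaller in every other case.
\end{enumerate}
\end{abstract}

\section{Introduction and Main Results}
\label{sec:intro}

The classical bounds of Oleinik, Petrovsky, Milnor, and Thom
\cite{op,milnor,thom} on the number of connected components of a real algebraic
set depend on the degrees of its equations. Benedetti, Loeser, and Risler
\cite{blr} found bounds in terms of Newton polytopes. Rojas
\cite[Main Theorem 1]{rojas} then gave a bound, proportional to the volume of a
single polytope, for an arbitrary system of equations and strict
inequalities.\footnote{The other main theorems of \cite{rojas} concern
algorithms and hardness. They are independent of this bound and are not
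considered here.} We prove a sharper form of Rojas's theorem from first
principles. We begin with the statement, and then describe the proof and its
sources.

\subsection{One Bound for Equations and Inequalities}

Write $\bO$ for the origin of $\R^n$ and $e_1,\ldots,e_n$ for the standard
basis. Let $\vol_n$ be $n!$ times Lebesgue measure, so that the standard simplex
has volume $1$. A polynomial is {\bf supported in} $P\subset\R^n$ if $a\in P$
for each of its monomials $x^a=x_1^{a_1}\cdots x_n^{a_n}$.

\begin{main}
\label{main}
Take $n\geq 1$, $p,s\geq 0$, and $f_1,\ldots,f_{p+s}\in\R[x_1,\ldots,x_n]$, and
put
\[ S:=\{x\in\R^n \mid f_1(x)=\cdots=f_p(x)=0,\ \
f_{p+1}(x)>0,\ldots,f_{p+s}(x)>0\}. \]
Let $Q$ be the smallest convex polytope which contains $\bO,e_1,\ldots,e_n$ and
in which every $f_i$ is supported. With $k:=\lfloor s/2\rfloor+1$, the number of
connected components of $S$ is at most
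\[ \tfrac12\,(2k)^n\,\vol_n(Q). \]
\end{main}

We have $k=1$ when $s=0$, and $k\leq s$ when $s>0$. So Rojas's theorem follows
at once.\footnote{For $s=1$ the fraction $\frac{s+1}{s-1}$ is read as $+\infty$.
The minimum is always greater than $1$.}

\begin{cor}[Rojas]
\label{cor}
The number of connected components of $S$ is at most $2^{n-1}\vol_n(Q)$ if
$s=0$, and at most $\min\{n+1,\frac{s+1}{s-1}\}\,2^ns^n\,\vol_n(Q)$ if $s>0$.
\qed
\end{cor}

\subsection{The Method and Earlier Work}

The closest earlier work is the proof in \cite{rojas}, which is the only proof
of Corollary \ref{cor} that we know. (The bound is stated again in \cite{four}.)
That proof has three stages.
\begin{itemize}
\item Compact hypersurfaces are handled with Sard's theorem, a homotopy, the
previously known finiteness of the number of components, a monomial change of
variables from the Smith normal form, Bernshtein's theorem \cite{bernshtein},
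and the monotonicity of mixed volume.
\item Algebraic sets are reduced to smooth compact hypersurfaces by a result
quoted from \cite{bcss}.
\item Inequalities are removed by adding a variable, and an $(n+1)$-dimensional
volume is then estimated in several cases.
\end{itemize}

Much of this effort goes into producing {\bf one} system of critical point
equations that is nondegenerate enough for a root count to apply. We avoid the
need for such a system by keeping the perturbation parameters as variables.
Given $N$ components of $S$, we write down a polynomial map
$\Phi:\R^n\to\R^n$ with two properties:
\begin{itemize}
\item[(a)] {\bf every} fiber of $\Phi$ over a point near $\bO$ has at least $2N$
points;
\item[(b)] {\bf almost every} fiber of $\Phi$ has at most $\vol_n(2kQ)$ points.
\end{itemize}
Property (a) comes from first-year calculus and compactness, and property (b)
from counting monomials. Together they give the theorem.

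The ingredients have well-known ancestors. Thickening a variety by a sum of
squares and locating the extrema of a coordinate goes back at least to Milnor
\cite{milnor}. The nested compact sets of section \ref{sec:finish} are standard
in this setting; see \cite{ln} for a recent instance. Gaining compactness from a
faster-growing positive polynomial is also a known device (cf.\ \cite{hong}).
The map $\Phi$ is the classical partial Legendre transform, and the operators
$x_i\,\partial/\partial x_i$ are already used in \cite{rojas} to preserve
monomials. Lemma \ref{lemma:upper} is a weak form of Kushnirenko's theorem
\cite{kush}. Its proof follows the method of Perron \cite{perron} and Wooley
\cite{wooley} (see also \cite{bsvx}), who obtain algebraic relations by counting
dimensions. It counts lattice points in place of degrees, as Khovanski does in
\cite{kho}.

What we add is the reduction of the whole theorem to (a) and (b). This rests on
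a single auxiliary polynomial for all $p$ and $s$, and on the multipliers $u_i$
of Lemma \ref{lemma:upper}, which let the dimension count apply to $\Phi$ in the
original coordinates.

\section{Comparing the Bounds}
\label{sec:ex}

\subsection{With Inequalities}

For $s>0$, the bound of Corollary \ref{cor} exceeds that of Main Theorem
\ref{main} by the factor
\[ 2\,\min\Big\{n+1,\frac{s+1}{s-1}\Big\}\Big(\frac{s}{k}\Big)^n. \]
This is always more than $2$. It is exponential in $n$ for $s\geq3$, since then
$s/k\geq 4/3$.

\begin{ex}{\bf (One and Three Inequalities)}
For $s=1$ the coefficient of $\vol_n(Q)$ drops from $(n+1)2^n$ to $2^{n-1}$. For
$s=3$ it drops from $2\cdot 6^n$ to $\frac12\cdot 4^n$. \qed
\end{ex}

\subsection{Without Inequalities}

For $s=0$ the two bounds agree, and only the proof is different.

\begin{ex}{\bf (Grids)}
Let $p=n$ and $f_i:=(x_i-1)\cdots(x_i-d)$ with $d\geq1$. Then $S$ consists of
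$d^n=\vol_n(Q)$ points. So the bound is attained for $n=1$, and for general $n$
it cannot be lowered by more than the factor $2^{n-1}$. \qed
\end{ex}

\section{Proving Main Theorem \ref{main}}
\label{sec:proof}

We first bound fibers from above, then from below, and finally choose the map.
Throughout, $\partial_i$ stands for $\partial/\partial x_i$, and
$|\alpha|:=\alpha_1+\cdots+\alpha_n$.

\subsection{Almost All Fibers Are Small}

\begin{lemma}
\label{lemma:upper}
Let $P\subset\R^n$ be a convex polytope containing $\bO,e_1,\ldots,e_n$, and let
$\Phi=(\Phi_1,\ldots,\Phi_n):\R^n\to\R^n$ be a polynomial map. Suppose that for
each $i$ there is a nonzero polynomial $u_i$ such that $u_i$ and $u_i\Phi_i$ are
supported in $P$. Then $\Phi^{-1}(y)$ has at most $\vol_n(P)$ points for almost
every $y\in\R^n$.
\end{lemma}

\noindent{\bf Proof:}
Put $V:=\lfloor\vol_n(P)\rfloor$ and fix a linear form $\ell(x)$. We will show
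that $\ell$ takes at most $V$ values on almost every fiber. This suffices,
because there are only countably many forms with integer coefficients, and one
of them takes distinct values on any given $V+1$ points.

Treat $y_1,\ldots,y_n$ as indeterminates and set
$g_i:=u_i(x)\,(y_i-\Phi_i(x))$. As polynomials in $x$ over the field $\R(y)$,
the $g_i$ and $\ell$ are supported in $P$. Since $P$ is convex and contains
$\bO$, the products
\[ \ell^{\,j}g^\alpha=\ell^{\,j}g_1^{\alpha_1}\cdots g_n^{\alpha_n}
\qquad (0\leq j\leq V,\ \ |\alpha|\leq m) \]
are supported in $(m+V)P$. As $m\to\infty$, the number of these products is
$(V+1)\binom{m+n}{n}\sim(V+1)\,m^n/n!$. The number of lattice points in $(m+V)P$
is asymptotic to $\vol_n(P)\,m^n/n!$, by Riemann sums. So for large $m$ the
products are linearly dependent over $\R(y)$. Clearing denominators gives an
identity
\[ \sum_{\alpha}R_\alpha\big(y,\ell(x)\big)\,g^\alpha=0, \]
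where the $R_\alpha\in\R[y,t]$ have degree at most $V$ in $t$ and are not all
zero.

Choose $\beta$ with $R_\beta\neq0$ and $|\beta|$ minimal. Substitute
$y=\Phi(x)+\eta$, where $\eta_1,\ldots,\eta_n$ are new indeterminates. Then
$g_i$ becomes $u_i\eta_i$, and the identity becomes
\[ \sum_{\alpha}R_\alpha\big(\Phi(x)+\eta,\ell(x)\big)\,u(x)^\alpha\,\eta^\alpha=0. \]
By minimality, only the term $\alpha=\beta$ contributes to the coefficient of
$\eta^\beta$. That coefficient is $R_\beta(\Phi(x),\ell(x))\,u(x)^\beta$, so
\[ R_\beta\big(\Phi(x),\ell(x)\big)=0 \quad\mbox{for all } x. \]
Thus every value of $\ell$ on $\Phi^{-1}(y)$ is a root of $R_\beta(y,\cdot)$.
This univariate polynomial has degree at most $V$. It is nonzero for almost
every $y\in\R^n$, because the zero set of a nonzero polynomial in $y$ has
measure zero. \qed

\subsection{Two Points from Each Bounded Component}

For $F\in\R[x_1,\ldots,x_n]$ and $y\in\R^n$, define
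\[ F_y:=F-y_1-\sum_{i=2}^n y_ix_i, \qquad
\Phi_F:=\Big(F-\sum_{i=2}^n x_i\partial_iF,\ \ \partial_2F,\ \ldots,\
\partial_nF\Big). \]
These definitions are arranged so that
\[ (\star)\qquad F_y(x)=\partial_2F_y(x)=\cdots=\partial_nF_y(x)=0
\quad\Longleftrightarrow\quad \Phi_F(x)=y. \]

\begin{lemma}
\label{lemma:lower}
Let $C$ be a bounded connected component of $\{F_y\geq0\}$ on which $F_y$ is
somewhere positive. Then $C$ contains at least two points of $\Phi_F^{-1}(y)$.
\end{lemma}

\noindent{\bf Proof:}
The set $C$ is compact and contains a ball, so the coordinate $x_1$ attains its
maximum and its minimum on $C$ at different points. Let $x$ be a point where the
maximum is attained. Then $F_y(x)=0$, since otherwise $C$ would contain a ball
around $x$.

Suppose $\partial_iF_y(x)\neq0$ for some $i\geq2$. For a suitable $c\in\R$, the
derivative of $F_y$ at $x$ in the direction $v:=e_1+ce_i$ is then positive. So a
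short segment from $x$ in the direction $v$ lies in $\{F_y\geq 0\}$, and hence
in $C$. This contradicts the maximality of $x_1$. By $(\star)$, we conclude that
$\Phi_F(x)=y$. For the minimum, replace $e_1$ by $-e_1$. \qed

\subsection{Choosing the Polynomial}
\label{sec:finish}

\noindent{\bf Proof of Main Theorem \ref{main}:}
Put
\[ q:=f_1^2+\cdots+f_p^2,\qquad h:=f_{p+1}\cdots f_{p+s},\qquad
w:=\sum_{a\in Q\cap\Z^n}x^{2ka}, \]
where an empty sum is $0$ and an empty product is $1$. Since $2\leq 2k$ and
$s<2k$, all three polynomials are supported in $P:=2kQ$. On $\R^n$ we have
$w\geq1$, and $|x^a|\leq w^{1/(2k)}\leq w$ for every $a\in Q\cap\Z^n$. In
particular $|x_i|\leq w$ for all $i$, and $|h|$ is at most a constant times
$w^{s/(2k)}$. Therefore $h/w\to0$ as $|x|\to\infty$.

Let $z_1,\ldots,z_N$ be points in distinct components of $S$. Choose $\eps>0$
with $h(z_j)>3\eps w(z_j)$ for all $j$. The sets
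\[ K_M:=\{x\in\R^n\mid h-Mq\geq\eps w\}\qquad(M=1,2,\ldots) \]
are compact, decrease with $M$, and contain every $z_j$.

We claim that, for some $M$, the $z_j$ lie in distinct components of $K_M$. If
not, some fixed pair $z_i\neq z_j$ lies in a common component $L_M$ of $K_M$ for
infinitely many $M$, and hence for all $M$. The $L_M$ form a decreasing sequence
of compact connected sets, so their intersection $L$ is
connected.\footnote{If disjoint open sets $U,U'$ cover $L$, then by compactness
they cover some $L_M$. That $L_M$, and with it $L$, lies in just one of them.}
On $L$ we have $q=0$ and $h>0$. Thus $f_{p+1},\ldots,f_{p+s}$ have no zeros on
$L$, and they keep the positive sign they have at $z_i$. So $L$ is a connected
subset of $S$ containing $z_i$ and $z_j$, which is a contradiction.

Fix such an $M$ and let
\[ F:=h-Mq-2\eps w. \]
If $|y_1|+\cdots+|y_n|\leq\eps$, then $|F_y-F|\leq\eps w$ on $\R^n$. It follows
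that
\[ \{F_y\geq0\}\subseteq K_M \qquad\mbox{and}\qquad
F_y(z_j)\geq h(z_j)-3\eps w(z_j)>0\ \mbox{ for all } j. \]
So the components of $\{F_y\geq0\}$ through $z_1,\ldots,z_N$ are bounded and
distinct. By Lemma \ref{lemma:lower}, the fiber $\Phi_F^{-1}(y)$ has at least
$2N$ points for all $y$ in a neighborhood of $\bO$.

On the other hand, $F$ is supported in $P$. So is each $x_i\partial_iF$, since
$x_i\partial_i$ multiplies every monomial by a scalar. Hence Lemma
\ref{lemma:upper} applies to $\Phi_F$ with
$(u_1,u_2,\ldots,u_n):=(1,x_2,\ldots,x_n)$. A neighborhood of $\bO$ has positive
measure, so some $y$ satisfies both estimates, and
\[ 2N\leq\vol_n(P)=(2k)^n\,\vol_n(Q). \quad \blacksquare \]

\begin{rem}
The multipliers $u_i$ are needed because $\partial_iF$ itself may fail to be
supported in $P$. They appear only in a polynomial identity, from which they
cancel. Points on the coordinate hyperplanes are therefore counted along with
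all the others, and need no separate argument. \qed
\end{rem}

\end{document}
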